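\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\cX}{\mathcal X}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bC}{\mathbf C}
\newcommand{\bS}{\mathbf S}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\I}{\mathrm i}
\newcommand{\E}{\mathrm e}
\newcommand{\de}{\mathrm d}
\newcommand{\tY}{\widetilde Y}
\newcommand{\tD}{\widetilde D}
\newcommand{\te}{\tilde\eta}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newenvironment{result}[1]{\par\medskip\noindent\textbf{#1}\ \itshape}{\par\medskip}

\begin{document}

\title{WKB asymptotics, branch points and wall-crossing\\ for the $T_3$ equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the all-orders WKB asymptotics predicted by Hollands and Neitzke for the spectral coordinates of the $T_3$ equation, and extend them to arbitrary local exponents. For unipotent local monodromy we give a closed algebraic formula for the wall-crossing transformation which encodes the BPS spectrum of the $E_6$ Minahan-Nemeschansky theory. We prove that the spectral coordinates solve the resulting integral equation, and are its only solution in an explicit class. We also disprove the conjecture that these coordinates have just two branch points: they have infinitely many, and the monodromy group is $S_4$.
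\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The \texorpdfstring{$T_3$}{T3} equation}

Let $\omega=\E^{2\pi\I/3}$. This paper concerns the Fuchsian equations
\begin{equation}\label{eq:ode}
\Big[\partial_z^3+V\partial_z+\tfrac12V'+U+\frac{u}{(z^3-1)^2}\Big]\psi=0,\qquad u=k^3,\quad k=\hbar^{-1}.
\end{equation}
Here $\psi$ is a vector field on $\mathbb{CP}^1$. The differentials $V\de z^2$ and $U\de z^3$ are fixed, with poles only at $1,\omega,\omega^2$, of orders at most $2$ and $3$ respectively. They set the local exponents. The \emph{$T_3$ equation} is the case
\begin{equation}\label{eq:t3}
V=\frac{9z}{(z^3-1)^2},\qquad U=0,
\end{equation}
in which all exponents equal $1$ and the local monodromies $\bA,\bB,\bC$ are unipotent.

Hollands and Neitzke \cite{HN} studied \eqref{eq:t3} by the method of abelianization \cite{GMN}, using the Stokes graph formed by the unit circle.\footnote{Our $u$ is the parameter $u'$ of \cite{HN}.} They found four discrete abelianizations, each with a pair of spectral coordinates $(\cX_A,\cX_B)$. Their conclusions about these coordinates as functions of $u$ are conjectural, and are supported by numerical computation. Recently Kidwai and Tahar \cite{KT} determined the Stokes graphs rigorously, as a step toward these conjectures. We know of no earlier proof of the conjectures themselves.

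Our results are the statements (I)--(IV) below. All of them come from an exact relation between the spectral coordinates and the traces
\begin{equation}\label{eq:PQR}
P=\Tr\bA\bB^{-1}-3,\qquad Q=\Tr\bB\bA^{-1}-3,\qquad R=\Tr\bC\bB\bA-\Tr(\bC\bB\bA)^{-1}.
\end{equation}
For example, for the $T_3$ equation the four discrete abelianizations correspond to the roots of
\begin{equation}\label{eq:quartic}
\Phi(m)=(9-m^2)\big[Q(m+1)(m+3)+P(m-1)(m-3)\big]-1728 .
\end{equation}
The traces are entire functions of $u$, and so they can be controlled by classical methods.

\subsection{Asymptotics of the spectral coordinates}

The spectral curve of \eqref{eq:ode} is a torus, with classical periods $Z_A=-M$ and $Z_B=-\omega^2M$, where $M=\Gamma(\frac13)^2/\Gamma(\frac23)$. The corresponding all-orders WKB periods are $\Pi(k)$ and $\Pi(\omega^2k)$, for a formal series $\Pi(k)=-Mk+O(k^{-1})$ defined in \eqref{eq:Pi} below. In Section~\ref{sec:wkb} we prove:

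\begin{result}{(I)}
Fix any $V$, $U$ and any $\epsilon>0$. For all sufficiently large $k$ with $|\re k|>\epsilon|k|$, the equation \eqref{eq:ode} has an abelianization whose spectral coordinates are holomorphic in $k$ and obey, uniformly and to all orders in $k^{-1}$,
\begin{equation}\label{eq:main}
\cX_A\sim\exp\Pi(k),\qquad \cX_B\sim\exp\Pi(\omega^2k).
\end{equation}
\end{result}

The coordinate $\cX_B$ is defined by a square root, whose sign is fixed by \eqref{eq:main}. We call this abelianization the \emph{WKB abelianization at $k$}. For \eqref{eq:t3}, the three cube roots of $u$ give the three abelianizations predicted in \cite[\S6.7]{HN}.

\subsection{Analytic continuation}

The remaining results are for the $T_3$ equation. It was conjectured in \cite[\S6.8]{HN} that the discrete abelianizations branch at only two points of the $u$-plane, so that the WKB coordinates continue to a threefold cover. In Section~\ref{sec:cont} we show that this is false:

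\begin{result}{(II)}
The four discrete abelianizations have infinitely many branch points. All but finitely many of these are the points $\pm u_n$, where
\begin{equation}\label{eq:un}
u_n=M^{-3}\Big(2\pi\I n+\log(7+4\sqrt3)+O(1/n)\Big)^3,\qquad n\in\Z,\ |n|\text{ large}.
\end{equation}
The local monodromy at $\pm u_n$ is a transposition, and the full monodromy group is $S_4$.
\end{result}

In particular the continuation of $\cX_A$ has four sheets. We will also see that one cannot take $\epsilon=0$ in (I).

\subsection{Integral equations}

Gaiotto \cite{G} proposed that spectral coordinates are characterized by integral equations in the $\hbar$-plane. For the $T_3$ equation, writing these down requires a coordinate transformation $\bS=\bS_{0,\pi/3}$, which collects the contributions of a dense set of BPS rays. The problem of finding $\bS$ in closed form was posed in \cite[\S6.10]{HN}. We solve it in Section~\ref{sec:int}:

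\begin{result}{(III)}
The transformation $\bS$ is the algebraic map \eqref{eq:S}, which can be written in radicals. The WKB coordinates extend holomorphically to the closed half-plane $\re u\ge0$, and solve the integral equation \eqref{eq:tba} built from $\bS$. They are its only admissible solution, in the sense of Section~\ref{sec:exist}.
\end{result}

Expanding $\bS$ reproduces the BPS indices of \cite{HN16} which were used in \cite{HN}. It also gives a closed generating function \eqref{eq:omega} for the indices $\Omega(a,-1)$.

The proof of (III) depends on a complete determination of the monodromy by exact quantization conditions, obtained in Section~\ref{sec:zeros}:

\begin{result}{(IV)}
We have $P(u)=Q(-u)$ and $R(u)=D(u)-D(-u)$, where
\begin{equation}\label{eq:products}
Q(u)=32\prod_{n\ge0}\Big(1+\frac u{a_n}\Big),\qquad D(u)=512\prod_{n\ge0}\Big(1+\frac{\I u}{b_n}\Big)^3 .
\end{equation}
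Here $(a_n)$, $(b_n)$ are the unique positive sequences which satisfy
\begin{equation}\label{eq:bethe}
3\sum_{j\ge0}\arctan\frac{a_n}{b_j}=\sum_{j\ge0}\arctan\frac{b_n}{a_j}=\pi\big(n+\tfrac12\big)\qquad(n\ge0)
\end{equation}
and grow like $a_n\sim(2\pi n/\sqrt3M)^3$, $b_n\sim(2\pi n/M)^3$.
\end{result}

\subsection{Some questions}

Several natural problems are not settled here.
\begin{itemize}
\item Our proof of (I) does not construct Borel sums of local WKB solutions, and it treats only the circular Stokes graph. Can traces be used in the same way for the other graphs of \cite{KT}?
\item Do \eqref{eq:un} and the two points found in \cite{HN} account for all branch points, with one pair $\pm u_n$ for each $n\neq0$?
\item For which non-unipotent exponents do (III) and (IV) have analogues?
\end{itemize}

\section{Abelianization and traces}\label{sec:ab}

\subsection{Trace coordinates}\label{sec:traces}

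Let $\bA,\bB,\bC$ act on the solutions near $z=0$ by continuation along loops which run radially toward $1,\omega^2,\omega$ respectively and encircle these points counterclockwise. They have determinant $1$, and $\bA\bB\bC=1$. Until the end of Section~\ref{sec:ab} we consider an arbitrary triple with these two properties.

We use the following theorem of Lawton \cite[\S4]{L}. Fix the six \emph{local traces} $\Tr\bA^{\pm1}$, $\Tr\bB^{\pm1}$, $\Tr\bC^{\pm1}$. Then $(P,Q,R)$ determine the character of the triple, and
\begin{equation}\label{eq:Delta}
R^2=\Delta(P,Q),\qquad \Delta=P^2Q^2+(\text{a polynomial in $P,Q$ of degree}\le3).
\end{equation}
In particular $(P,Q,R)$ determine an irreducible triple up to conjugation. Only finitely many of these characters are reducible, because in rank at most $2$ the local eigenvalues determine the character. In the unipotent case the only reducible character is the trivial one, with $P=Q=R=0$.

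For a unipotent triple, put $N_\bA=(\bA-1)^2$ and likewise for $\bB$, $\bC$. Define
\[
D=\Tr N_\bC N_\bB N_\bA,\qquad \tD=\Tr N_\bA N_\bB N_\bC .
\]
Then we have (see Appendix~\ref{app})
\begin{equation}\label{eq:D}
Q=\Tr N_\bA\bB,\qquad D-\tD=R,\qquad D+\tD=PQ,\qquad D\tD=(P+Q)^3 .
\end{equation}
So in this case $\Delta=P^2Q^2-4(P+Q)^3$.

\subsection{Wall matrices}\label{sec:walls}

Write $(T_1,T_2,T_3)=(\bC,\bA,\bB)$, with indices taken mod $3$. Following \cite[\S6.2]{HN}, an \emph{abelianization} is a projective basis $(\psi_1,\psi_2,\psi_3)$ such that
\[
\langle T_i\psi_i,\,T_{i-1}^{-1}\psi_{i+1}\rangle=\langle\psi_i,\psi_{i+1}\rangle\qquad(i=1,2,3).
\]
Given one, let $W_i$ be the operator which fixes $\psi_{i+2}$ and acts on the other two vectors by
\[
W_i\psi_i=T_i\psi_i=f_i\psi_i+\alpha_i\psi_{i+1},\qquad
W_i\psi_{i+1}=T_{i-1}^{-1}\psi_{i+1}=\beta_i\psi_i+g_i\psi_{i+1}.
\]
Evaluating on the basis, and using $T_iT_{i+1}=T_{i-1}^{-1}$, shows that
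\begin{equation}\label{eq:TW}
T_i=W_iW_{i+1}^{-1}.
\end{equation}
Hence the $W_i$ have a common determinant, which we call $-1/X$. Conversely, any three matrices of this block form with a common nonzero determinant define, through \eqref{eq:TW}, a triple with an abelianization.

Set
\[
\eta=X\alpha_1\alpha_2\alpha_3,\qquad \te=X\beta_1\beta_2\beta_3,\qquad s^2=\prod_i(1+Xf_ig_i).
\]
Since $X\alpha_i\beta_i=1+Xf_ig_i$, we have $\eta\te=s^2/X$. When $s\ne0$ we can therefore write
\[
\eta=sY,\qquad\te=s\tY,\qquad \tY=1/(XY).
\]
In this case $f_i,g_i,X,\eta$ determine the $W_i$ up to rescaling the basis. The spectral coordinates of \cite{HN} are (see Appendix~\ref{app})
\begin{equation}\label{eq:XY}
\cX_A=X,\qquad \cX_B=\pm Y .
\end{equation}

The \emph{dual} triple is obtained by taking inverse transposes. It has wall matrices $(W_i^{-1})^T$, so $\alpha_i$, $\beta_i$ are replaced by $X\beta_i$, $X\alpha_i$. Thus duality acts by
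\begin{equation}\label{eq:dual}
(X,Y)\mapsto(1/X,\pm1/Y),\qquad (P,Q,R)\mapsto(Q,P,-R).
\end{equation}

\subsection{The traces in spectral coordinates}

From \eqref{eq:TW} we get a form of the constraint equations of \cite{HN16}:
\begin{equation}\label{eq:local}
\Tr T_i=f_i-X(f_{i+1}+g_ig_{i+1}),\qquad \Tr T_i^{-1}=g_{i+1}-X(g_i+f_if_{i+1}).
\end{equation}
Fix the local traces. By the implicit function theorem, \eqref{eq:local} has a unique solution $f_i(X),g_i(X)$ holomorphic near $X=0$. Choose $s(X)$ with $s(0)=1$. For each small $X\neq0$ and each $Y\in\C^\times$ we then have a \emph{model triple}, with the given local traces and with spectral coordinates $(X,Y)$.

The traces of the model triple are (see Appendix~\ref{app})
\begin{equation}\label{eq:model}
P=s\,(Y+\tY)+H(X),\qquad Q=XP+G(X),\qquad R=Xs\,(\tY-Y)\big(P+G'(X)\big).
\end{equation}
Here $H$ and $XG$ are holomorphic near $X=0$, and $XG=1+O(X)$. Combining \eqref{eq:model} with \eqref{eq:Delta} gives the identity
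\begin{equation}\label{eq:tangent}
\Delta(P,XP+G)=X^2(P+G')^2\big((P-H)^2-4s^2/X\big).
\end{equation}
Geometrically, $\cX_A$ is the slope of a line through $(P,Q)$ tangent to the quartic curve $\Delta=0$.

\subsection{The unipotent case}\label{sec:unip}

For unipotent triples, the \emph{discrete} abelianizations are those with all $f_i$, $g_i$ equal to a single number $f$; these give the matrices displayed in \cite[\S6.6]{HN}. Then \eqref{eq:local} reduces to $f-Xf(f+1)=3$. By uniqueness, the model triples are of this kind, and so are their duals. Substituting $f=(m+3)/(m-1)$ makes everything rational (see Appendix~\ref{app}):
\begin{equation}\label{eq:explicit}
\begin{gathered}
X=\frac{(3-m)(m-1)}{(3+m)(m+1)},\qquad s^2=\Big(\frac8{m^2-1}\Big)^3,\qquad H=\frac{32(5m+3)}{(m-1)^2(m+1)(m+3)},\\
G=\frac{1728}{(3-m)(3+m)^2(m+1)},\qquad G'=\frac{\de G}{\de X}=-\frac{864}{(3-m)^2(3+m)} .
\end{gathered}
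\end{equation}
By continuation, \eqref{eq:model} and \eqref{eq:tangent} hold for all $m\ne\pm1,\pm3$.

Consider a unipotent triple with $P+Q\ne0$. It is irreducible. The value $f=1$ cannot occur, since it gives $X=-1$, $G=0$ and hence $P+Q=0$. The relation $Q=XP+G$ then says that each discrete abelianization gives a root of the quartic \eqref{eq:quartic}.

Conversely, let $m\ne\pm1$ be a simple root of $\Phi$. Then $m\neq\pm3$ and $P+G'\ne0$, so we can define
\begin{equation}\label{eq:invert}
2sY=P-H-\frac{R}{X(P+G')},\qquad 2s\tY=P-H+\frac{R}{X(P+G')}.
\end{equation}
By \eqref{eq:tangent} these obey $XY\tY=1$. The triple built from $(m,Y)$ has the same traces as the given one, so it is conjugate to it. Thus $m$ comes from a discrete abelianization, which is unique by Schur's lemma.

Finally, put $X_*=7-4\sqrt3$. Whenever we regard $s,G,H$ as functions of $X$ in the unipotent case, we use the branch
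\[
m(X)=\frac{2-2X+\sqrt{1-14X+X^2}}{1+X},\qquad |X|\le X_*,
\]
which has $m(0)=3$ and $m(X_*)=\sqrt3$. On this disc $s$, $1/s$, $H$ and $XG$ are continuous, and holomorphic in the interior. Moreover (see Appendix~\ref{app})
\begin{equation}\label{eq:bound}
|XG(X)-1|\le24X_*(1-X_*)-1<0.6 .
\end{equation}
Applying Rouch\'e's theorem to $QX-PX^2-XG$ on $|X|=X_*$ gives a fact which we will use several times: \emph{if}
\begin{equation}\label{eq:rouche}
|Q|>X_*|P|+24(1-X_*),
\end{equation}
\emph{then $Q=XP+G(X)$ has exactly one solution with $0<|X|<X_*$, and $P+G'(X)\ne0$ there.}

\section{WKB asymptotics}\label{sec:wkb}

In this section $V$ and $U$ are arbitrary.

\subsection{The WKB series}

The coordinate $\xi=\int_0^z(1-z^3)^{-2/3}\de z$ maps the unit disc to the equilateral triangle with vertices $\frac M3\omega^j$. By reflection, $z(\xi)$ extends to an elliptic function on the spectral curve $\C/M\Z[\omega]$. Putting $\psi=z'(\xi)\phi$ turns \eqref{eq:ode} into
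\begin{equation}\label{eq:flat}
\phi'''+v_1\phi'+v_0\phi+k^3\phi=0,
\end{equation}
where $v_0,v_1$ are elliptic functions, independent of $k$, with poles only at the vertices of the triangular tiling. This elliptic form of the equation is studied in \cite{ACL}.

The Riccati equation $\lambda^3+3\lambda\lambda'+\lambda''+v_1\lambda+v_0+k^3=0$ has a unique formal solution $\lambda(\xi,k)=-k+\sum_{n\ge1}\lambda_n(\xi)k^{-n}$. Rotation by $\omega$ about any vertex preserves \eqref{eq:flat}, so it pulls $\lambda(\xi,k)\de\xi$ back to $\lambda(\xi,\omega k)\de\xi$. Also, since the Wronskian of the three formal solutions is constant, the coefficients of $\sum_j\lambda(\xi,\omega^jk)$ are derivatives of elliptic functions. These two facts show that $\lambda\,\de\xi$ has no residues. So
\begin{equation}\label{eq:Pi}
\Pi(k)=\int_{\xi_0}^{\xi_0+M}\lambda(\xi,k)\,\de\xi
\end{equation}
is independent of the path. They also show that $\sum_j\Pi(\omega^jk)=0$, and that the integral over the period $\omega^jM$ is $\Pi(\omega^jk)$.

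The cycles $\gamma_A,\gamma_B$ are the periods $M$ and $\omega^2M$. Returning from $\phi$ to $\psi$ shifts the integrals only by elements of $2\pi\I\Z$. Thus \eqref{eq:main} is the WKB prediction of \cite{HN}.

\subsection{Asymptotics of the traces}

Fix $N\ge1$. Let $\Pi_N$ be $\Pi$ truncated after the term $k^{-N}$, and put
\[
\mu_j=\exp\Pi_N(\omega^jk),\qquad \mu_0\mu_1\mu_2=1 .
\]
We write $a\doteq\sum_jc_j$ to mean $a=\sum_jc_j+O(|k|^{-N}\max_j|c_j|)$ as $k\to\infty$, uniformly in $\arg k$. We claim that
\begin{equation}\label{eq:tracesasy}
\Tr(\bA\bB^{-1})^{\pm1}\doteq\sum_j\mu_j^{\pm1},\qquad \Tr(\bC\bB\bA)^{\pm1}\doteq\sum_j(\mu_j/\mu_{j+1})^{\pm1}.
\end{equation}

Indeed, the conjugacy classes of $\bA\bB^{-1}$ and $\bC\bB\bA$ are represented by straight lines avoiding the vertices, with periods $\omega^2M$ and $(\omega-\omega^2)M$ (see Appendix~\ref{app}). Along such a line \eqref{eq:flat} has smooth periodic coefficients, and Birkhoff's classical argument \cite{B} applies. Truncate $\lambda$ at a sufficiently high order and set $\phi_j=\exp\int\lambda(\xi,\omega^jk)\de\xi$. The matrix with columns $(1,\phi_j'/k\phi_j,\phi_j''/k^2\phi_j)$ is periodic and tends to an invertible Vandermonde matrix. Used as a gauge transformation, it brings \eqref{eq:flat} to the form
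\[
\Psi'=\big(\operatorname{diag}_j\lambda(\xi,\omega^jk)+O(k^{-N})\big)\Psi .
\]
The diagonal entries are constant up to $O(k^{-1})$. By Gronwall's inequality, the transport in either direction differs from that of the diagonal system by $O(k^{-N})$ times the largest entry of the latter. Taking traces gives \eqref{eq:tracesasy}.

In particular $P,Q,R$ are entire functions of $u$, of order at most $\frac13$.

\subsection{Asymptotics of the spectral coordinates}

We now prove (I) by solving \eqref{eq:model} for $(X,Y)$. We may assume $\epsilon<\frac12$. First let $\re k>\epsilon|k|$, with $k$ large, so that $\mu_0$ is exponentially small.

Put $F(X)=XP+G(X)-Q$. Since $XG=1+O(X)$, the function $XF(X)$ differs by $O(X)$ from $1-(Q+3)X+(P+3)X^2-X^3$. So for $|X|\le2|\mu_0|$, \eqref{eq:tracesasy} gives
\begin{equation}\label{eq:compare}
XF(X)=\prod_j(1-X/\mu_j)+O(k^{-N})\prod_j(1+|X/\mu_j|).
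\end{equation}

Care is needed where two of the $\mu_j$ nearly coincide, as in the Floquet theory of third-order operators \cite{BK}. This happens near the points where $(\omega^i-\omega^j)Mk\in2\pi\I\Z$. In our sector these points lie on the ray $\arg k=0$, for the pair $\mu_1,\mu_2$, and on the rays $\arg k=\pm\frac\pi3$, for the pairs involving $\mu_0$. Surround them by disjoint discs of a fixed radius, so small that the relevant ratio stays within $\frac14$ of $1$. Outside the discs belonging to a pair, that pair obeys $|\mu_i-\mu_j|\ge c(|\mu_i|+|\mu_j|)$ for a constant $c>0$.

\medskip\noindent\textbf{Outside the discs.}
By \eqref{eq:compare} and Rouch\'e's theorem, $F$ has exactly one zero with $|X/\mu_0-1|<c/2$, and this zero is $\mu_0(1+O(k^{-N}))$. With this $X$, consider the quadratic equation
\begin{equation}\label{eq:quadratic}
Y^2-s^{-1}(P-H)\,Y+X^{-1}=0 .
\end{equation}
The larger of $|\mu_1|,|\mu_2|$ is at least $|\mu_0|^{-1/2}$. So the roots have sum $\doteq\mu_1+\mu_2$ and product $\mu_1\mu_2(1+O(k^{-N}))$. Since $\mu_1$ and $\mu_2$ are separated, we obtain holomorphic functions
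\begin{equation}\label{eq:est}
X=\mu_0\big(1+O(k^{-N})\big),\qquad Y=\mu_2\big(1+O(k^{-N})\big).
\end{equation}
For large $k$ they do not depend on $N$.

The model triple at $(X,Y)$ has the correct $P$ and $Q$. By \eqref{eq:Delta} it has the correct $R$ up to a sign, which is constant because the region is connected. We test the sign on the ray $\arg k=-\frac\pi6$, where $|\mu_1|\to1$. There $P+G'=-X^{-2}(1+o(1))$, so \eqref{eq:model} gives $R=(\mu_2/\mu_0)(1+o(1))$. This agrees with \eqref{eq:tracesasy}. Thus all of \eqref{eq:model} holds.

\medskip\noindent\textbf{The discs on $\arg k=0$.}
Here $\mu_0$ is still separated from $\mu_1$ and $\mu_2$. So $X$ remains a simple zero of $F$, and is holomorphic. Since $F'=P+G'$, the formula \eqref{eq:invert} continues $Y$ holomorphically across the disc.

\medskip\noindent\textbf{The discs on $\arg k=\pm\frac\pi3$.}
Here \eqref{eq:compare} shows that $F$ has exactly two zeroes $X_1,X_2$ with $|X/\mu_0-1|<\frac12$. So $F'(X_1)$ is $X_1-X_2$ times a nonvanishing factor. Moreover $|P|$ is comparable to $|\mu_0|^{-2}$, so the last factor in \eqref{eq:tangent} does not vanish. It follows from \eqref{eq:tangent} that the holomorphic functions $(X_1-X_2)^2$ and $R^2$ have the same orders of vanishing. These orders are even, so $X_1$ and $X_2$ are separately holomorphic, and one of them continues $X$ across the disc. The roots of \eqref{eq:quadratic} stay distinct, so $Y$ continues as well.

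\medskip
The maximum principle, applied to $X/\mu_0-1$ and $Y/\mu_2-1$, now extends \eqref{eq:est} to all the discs. The relations \eqref{eq:model} persist by continuation. Since $Q-XP=G(X)\to\infty$, we have $|P|+|Q|\to\infty$, so the monodromy is irreducible for large $k$. It is therefore conjugate to the model triple, and has an abelianization with coordinates $(X,Y)$. As $N$ was arbitrary, this proves (I) for $\re k>0$.

The only property of the equation which we used is \eqref{eq:tracesasy}. The dual triple satisfies \eqref{eq:tracesasy} with $\mu_j$ replaced by $\mu_j^{-1}$. For $\re k<0$ we apply the argument to the dual triple and then use \eqref{eq:dual}. This completes the proof of (I).

\section{Zeroes of the traces}\label{sec:zeros}

From now on we consider only the $T_3$ equation \eqref{eq:t3}.

Its adjoint is the same equation with $u$ replaced by $-u$, so the monodromy at $-u$ is dual to that at $u$. Complex conjugation sends $u$ to $\bar u$, and sends the loops for $(\bA,\bB,\bC)$ to those for $(\bA^{-1},\bC^{-1},\bB^{-1})$. Together with the cyclic symmetry of $Q$ noted in Appendix~\ref{app}, this gives
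\begin{equation}\label{eq:sym}
P(u)=Q(-u),\qquad Q(\bar u)=\overline{Q(u)},\qquad \tD(u)=D(-u)=\overline{D(\bar u)} .
\end{equation}

\subsection{An energy identity}

We first confine the zeroes of $D$ and $Q$ to half-planes, and then use the functional equations to put them on rays. This two-step strategy follows the reality proof of Dorey, Dunning and Tateo \cite{DDT}.

Consider an arc running between punctures, either counterclockwise along the unit circle or leftward along $\mathbb R\cup\{\infty\}$. In a local coordinate $t$ which is real and increasing on the arc, the equation reads
\[
\psi'''+V\psi'+\tfrac12V'\psi+\kappa u\,w\psi=0 ,
\]
with $V$ real and $w>0$. Taking $z=\E^{\I t}$ shows that $\kappa=\I$ on the circle, and taking $z=-t$ shows that $\kappa=-1$ on the real axis. Under a change of coordinate $V$ acquires twice the Schwarzian derivative, and the quantity
\[
\mathcal E=2\re(\bar\psi\psi'')-|\psi'|^2+V|\psi|^2
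\]
is unchanged. It obeys $\mathcal E'=-2\re(\kappa u)\,w|\psi|^2$.

At a puncture $t=0$ we have $V=t^{-2}+O(t^{-1})$, and solutions begin with $t(c_0+c_1\log|t|+c_2\log^2|t|)$. The corresponding operator $N$ has rank one. Its image consists of the holomorphic solutions, and its kernel is $\{c_2=0\}$. When $c_2=0$, substitution gives $\mathcal E\to-|c_1|^2$. So if $\psi$ is holomorphic at the start of the arc and has $c_2=0$ at the end, then
\begin{equation}\label{eq:energy}
2\re(\kappa u)\int w|\psi|^2\,\de t=|c_1|^2,
\end{equation}
with $c_1$ taken at the end.

Suppose $\tD(u)=0$. Then one of $N_\bC N_\bA$, $N_\bB N_\bC$, $N_\bA N_\bB$ vanishes, so \eqref{eq:energy} applies to a nonzero solution on one of the three counterclockwise arcs. If $c_1$ were zero, $\psi$ would be fixed by two of the local monodromies, hence by all three. It would then be a holomorphic vector field on $\mathbb{CP}^1$ with three zeroes, which is impossible. Therefore $\im u<0$.

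By \eqref{eq:sym}, all zeroes of $D$ lie in $\im u>0$. The function $D$ is nonconstant and of order less than $1$, so Hadamard's theorem gives $D=D(0)\prod(1-u/\zeta_n)$. Comparing factors, we find $|D|\neq|\tD|$ off the real axis. Since $D+\tD=PQ$, all zeroes of $Q$ are real. Also, at $u=0$ we have $P=Q$ and $D=\tD\ne0$, so \eqref{eq:D} forces $Q(0)=32$ and $D(0)=512$.

Next suppose $Q(u)=0$. Then $N_\bA\bB N_\bA=0$, by \eqref{eq:D}. The path from $1$ to $1$ through $0$, $-1$ and $\infty$ encircles $\omega^2$ counterclockwise. So along this path, the solution holomorphic at the start has $c_2=0$ at the end. Now \eqref{eq:energy} gives $\re u\le0$. Hence all zeroes of $Q$ are negative.

Comparing Hadamard factors once more gives $|Q|\ne|P|$ off the imaginary axis. Since $D\tD=(P+Q)^3$, all zeroes of $D$ are imaginary.

\subsection{Exact quantization conditions}\label{sec:rigid}

Together with \eqref{eq:tracesasy}, we have established the following properties.
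\begin{enumerate}
\item[(a)] $Q$ and $D$ are entire of order at most $\frac13$, with $Q(0)=32$, $D(0)=512$, and
\[
D(u)+D(-u)=Q(u)Q(-u),\qquad D(u)D(-u)=\big(Q(u)+Q(-u)\big)^3 .
\]
\item[(b)] The zeroes of $Q$ lie on the negative real axis, and those of $D$ on the positive imaginary axis.
\item[(c)] As $t\to+\infty$, both $Q(\I t)\exp(-M\E^{\I\pi/6}t^{1/3})$ and $D(t)\exp(-\sqrt3M\E^{\I\pi/6}t^{1/3})$ tend to $1$.
\end{enumerate}
We now show that \emph{these properties imply \eqref{eq:products} and \eqref{eq:bethe}, and determine $Q$ and $D$ uniquely.} The equations are of the type introduced by Voros for homogeneous oscillators \cite{V}. Monotonicity and scale invariance were exploited in that setting by Avila \cite{A}.

Write $Q$ as in \eqref{eq:products}, with $0<a_0\le a_1\le\cdots$. The argument of $Q(\I t)$ is $\theta(t)=\sum_j\arctan(t/a_j)$. It has positive derivative, and equals $\frac12Mt^{1/3}+O(1)$ by (c). The function $Q(\I t)+Q(-\I t)=2|Q(\I t)|\cos\theta(t)$ therefore has simple positive zeroes $b_n$, given by $\theta(b_n)=\pi(n+\frac12)$. By (a) and (b), $D$ has a triple zero at each $\I b_n$ and no other zeroes. This gives the product for $D$.

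Similarly, the argument of $D(t)$ is $3\sum_j\arctan(t/b_j)=\frac{\sqrt3}2Mt^{1/3}+O(1)$. The positive zeroes of $D(t)+D(-t)=2\re D(t)$ are simple, and by (a) they are the $a_n$. This gives the rest of \eqref{eq:bethe}, and the growth rates stated in (IV).

Finally, let $(a'_n)$, $(b'_n)$ be another positive solution of \eqref{eq:bethe} with the same growth. Let $\Lambda$ be the supremum of all the ratios $a'_n/a_n$ and $b'_n/b_n$. These ratios tend to $1$, so if $\Lambda>1$ it is attained, say by $a'_n/a_n$. Then $a'_n/b'_j\ge a_n/b_j$ for all $j$, with strict inequality for large $j$. This contradicts \eqref{eq:bethe}. The case where $b'_n/b_n=\Lambda$ is the same. So $\Lambda\le1$, and exchanging the two solutions shows that they coincide. This proves (IV).

\section{Analytic continuation}\label{sec:cont}

\subsection{The right half-plane}\label{sec:half}

For $\re u\ge0$ the product \eqref{eq:products} gives
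\begin{equation}\label{eq:Qbig}
|Q|\ge32,\qquad |Q|\ge|P| .
\end{equation}
So \eqref{eq:rouche} holds, and we obtain a holomorphic function $X(u)$ with $0<|X|<X_*$ on a neighborhood of the closed half-plane. Then \eqref{eq:invert} defines a holomorphic function $Y(u)$, which has no zeroes because $XY\tY=1$. The monodromy is irreducible by \eqref{eq:Qbig}, so $(X,Y)$ are the coordinates of an abelianization. By the uniqueness of $X$, for large $u$ this is the WKB abelianization at the principal cube root of $u$.

\subsection{Branch points}

By Section~\ref{sec:unip}, the monodromy of the discrete abelianizations is that of the four roots of $\Phi$, regarded as points of $\mathbb{CP}^1$. The derivative of $\Phi$ factors:
\[
\Phi'(m)=-4(m^2-3)\big((P+Q)m+3(Q-P)\big).
\]
Define the entire function
\[
E(u)=Q(u)-X_*P(u)-24(1-X_*).
\]
The three critical values of $\Phi$ are
\[
\Phi(\pm\sqrt3)=(36+24\sqrt3)\,E(\pm u),\qquad \Phi\Big(\frac{3(P-Q)}{P+Q}\Big)=\frac{432R^2}{(P+Q)^3}.
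\]
Since the leading coefficient of $\Phi$ is $-(P+Q)$, its discriminant is a nonzero constant times
\begin{equation}\label{eq:disc}
E(u)\,E(-u)\,R(u)^2 .
\end{equation}

By \eqref{eq:Qbig} and \eqref{eq:sym} we always have $\max(|P|,|Q|)\ge32$. This has two consequences. First, $m=\infty$ is never a multiple root, since that would require $P=Q=0$. Second, $E(u)$ and $E(-u)$ have no common zero, since that would require $P=Q=24$.

Where $E(u)E(-u)\ne0$, the quartic has at most one multiple root, which is then double. As \eqref{eq:disc} vanishes to even order, there is no branching at such a point. At a simple zero of $E(\pm u)$, on the other hand, \eqref{eq:disc} vanishes to odd order, so the local monodromy is an odd permutation.

It remains to locate the large zeroes of $E$. Choose the cube root $k$ of $u$ with $|\re k|\le\frac12|k|$, and let $\mu$ be whichever of $\mu_1,\mu_2$ has larger modulus. Both $\mu$ and $\mu_0\mu$ are exponentially large. From \eqref{eq:tracesasy} we have $P=O(\mu)$ and $Q=O(\mu_0\mu)$. More precisely,
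\begin{align*}
P&=\mu\,(1+O(k^{-1}))&&\text{if $\re k$ is bounded below},\\
Q&=\mu_0\mu\,(1+O(k^{-1}))&&\text{if $\re k$ is bounded above}.
\end{align*}
Thus $E/P\to-X_*$ as $\re k\to+\infty$, and $E/Q\to1$ as $\re k\to-\infty$. The large zeroes therefore lie in a vertical strip. In any such strip,
\[
E/P=\E^{-Mk}-X_*+O(k^{-1}).
\]
By Rouch\'e's theorem the large zeroes are simple, and are given by \eqref{eq:un}. So all the points $\pm u_n$ are branch points, and there are only finitely many others.

By \eqref{eq:sym} these points come in pairs $u,-\bar u$ of equal modulus. A circle centered at the origin never separates such a pair, which may explain why they were not detected in \cite{HN}.

\subsection{The monodromy group}

Take a generic large basepoint $u_0=k_0^3$ with $k_0>0$. For $j=0,1,2$, let $m_j$ be the root belonging to the WKB abelianization at $\omega^jk_0$. These roots are distinct by \eqref{eq:main}. Let $m_3$ be the fourth root.

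By (I), $m_0$ and $m_1$ are single-valued on the region where $u$ is large and $0\le\arg u\le\pi$. A loop in this region around one of the points $\pm u_n$ acts by an odd permutation fixing both, so it acts by $(m_2\,m_3)$. In the same way, loops in the lower half-plane give $(m_1\,m_3)$. These two transpositions generate the stabilizer of $m_0$ in $S_4$.

Continuing $m_0$ to $-u_0$ through the two half-planes gives germs with $\cX_A\approx\exp(-M\E^{\pm\I\pi/3}k_0)$. These germs are different, so the monodromy group does not fix $m_0$. It is therefore $S_4$, which completes the proof of (II).

The function $\cX_A$ distinguishes $m_0$ from $m_1$. By double transitivity it distinguishes all four sheets.

Finally, infinitely many of the branch points which move $m_2$ have cube roots with $\re k\to-\log(7+4\sqrt3)/M$. They are reached from $\omega^2k_0$ within the half-plane $\re k<0$. So the WKB coordinates do not extend holomorphically to all large $k$ in that half-plane, and (I) fails for $\epsilon=0$.

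\section{Integral equations}\label{sec:int}

\subsection{A closed formula for \texorpdfstring{$\bS$}{S}}

Let $\ell_j$ be the ray $\arg\hbar=\frac\pi6+j\frac\pi3$. On $\ell_0$ the parameter $u$ is negative imaginary. Let $x=(x_A,x_B)$ be the coordinates of the WKB abelianization at $k$. Define $y=(y_A,y_B)$ by requiring that $(y_B,1/y_Ay_B)$ be the coordinates of the WKB abelianization at $\omega^2k$. Then $x$ and $y$ have the same asymptotic series. The transformation $\bS$ of \cite[\S6.10]{HN} is the one expressing $y$ in terms of $x$.

The dual of the second abelianization is the WKB abelianization at $-\omega^2k=\E^{\I\pi/3}k$. In terms of the functions of Section~\ref{sec:half}, this says
\begin{equation}\label{eq:xy}
(x_A,x_B)=(X,Y)(u),\qquad (1/y_B,\,y_Ay_B)=(X,Y)(-u).
\end{equation}
So if the model triple at $(x_A,x_B)$ has traces $(P,Q,R)$, the one at $(1/y_B,y_Ay_B)$ has traces $(Q,P,-R)$. Applying \eqref{eq:invert} to the latter gives the formula we want.

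\emph{Compute $(P,Q,R)$ from $(X,Y)=(x_A,x_B)$ by \eqref{eq:model} and \eqref{eq:explicit}. Let $\nu$ be the solution of $P=\nu Q+G(\nu)$ with $0<|\nu|<X_*$. Then $y=\bS(x)$ is given by}
\begin{equation}\label{eq:S}
y_B=\frac1\nu,\qquad \frac1{y_A}=\frac1{2s(\nu)}\left(Q-H(\nu)-\frac{R}{\nu\,(Q+G'(\nu))}\right).
\end{equation}
By \eqref{eq:rouche}, this defines a single-valued holomorphic map on the domain
\begin{equation}\label{eq:dom}
0<|x_A|<X_*,\qquad x_B\ne0,\qquad |P|>X_*|Q|+24(1-X_*).
\end{equation}
On $\ell_0$ we have $|P|=|Q|\ge32$, so the formula applies along the whole ray.

The number $y_B$ is the value of $X$ at a second root of $\Phi$. That root solves the cubic $\Phi(m)/(m-m(x_A))=0$, so \eqref{eq:S} can be written in radicals.

\subsection{The integral equation}\label{sec:exist}

Call a pair of functions $X(u),Y(u)$ \emph{admissible} if:
\begin{itemize}
\item they are continuous for $\re u\ge0$ and holomorphic for $\re u>0$;
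\item $0<|X|<X_*$, $Y\neq0$, and $X(\bar u)=\overline{X(u)}$;
\item $XY^2\ne1$ on the open negative imaginary axis;
\item $X\E^{Mk}\to1$ and $Y\E^{\omega^2Mk}\to1$ as $u\to\infty$, where $k$ is the principal cube root.
\end{itemize}
The pair constructed in Section~\ref{sec:half} is admissible. The reality condition follows from \eqref{eq:sym} and the uniqueness of $X$. The third condition follows from \eqref{eq:model}, because $R(-\I t)>0$ for $t>0$ by \eqref{eq:products}.

Given an admissible pair, put $\cX_{a\gamma_A+b\gamma_B}(\hbar)=X^aY^b$ for $|\arg\hbar|<\frac\pi6$. Extend this to the other five sectors by
\[
\cX_\gamma(\E^{-\I\pi/3}\hbar)=\cX_{\rho\gamma}(\hbar),
\]
where $\rho$ is the lattice automorphism with $Z_{\rho\gamma}=\E^{\I\pi/3}Z_\gamma$. The boundary values on the clockwise and counterclockwise sides of $\ell_0$ are then the $x$ and $y$ of \eqref{eq:xy}.

On $\ell_0$ put $J_\gamma=\log(\bS(x)_\gamma/x_\gamma)$, with the branch vanishing as $\hbar\to0$. Extend it to the other rays by $J_\gamma(\E^{-\I\pi/3}\hbar)=J_{\rho\gamma}(\hbar)$. The integral equation of \cite{G,HN} is
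\begin{equation}\label{eq:tba}
\cX_\gamma(\hbar)=\exp\Bigg[\frac{Z_\gamma}\hbar+\frac1{4\pi\I}\sum_{j=0}^5\int_{\ell_j}\frac{\de\hbar'}{\hbar'}\,\frac{\hbar'+\hbar}{\hbar'-\hbar}\,J_\gamma(\hbar')\Bigg].
\end{equation}
The six integrals are taken with a common cutoff at large $|\hbar'|$, which is then removed.

To see that the WKB pair solves \eqref{eq:tba}, put $L_\gamma=\log(\cX_\gamma\E^{-Z_\gamma/\hbar})$. By Section~\ref{sec:half}, this is holomorphic on each closed sector and has a finite limit there as $\hbar\to\infty$. By (I), we can choose it to be $O(\hbar)$ as $\hbar\to0$. Its jump across each ray is $J_\gamma$.

Multiply $L_\gamma(\hbar')$ by the kernel in \eqref{eq:tba}, integrate around each of the six truncated sectors, and add. The residue at $\hbar'=\hbar$ is $2L_\gamma(\hbar)$. The small arcs contribute nothing in the limit. The large arcs cancel in the limit, because $1+\rho^2+\rho^4=0$ implies $\sum_{j=0}^2L_\gamma(\omega^j\hbar')=0$. What remains is \eqref{eq:tba}.

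\subsection{Uniqueness}

Let $(X,Y)$ be any admissible solution of \eqref{eq:tba}; in particular $x$ lies in the domain \eqref{eq:dom}. By the Plemelj formula, $y=\bS(x)$ on $\ell_0$. We will recover properties (a)--(c) of Section~\ref{sec:rigid} from this jump condition.

Define $P,Q,R$ for $\re u\ge0$ by \eqref{eq:model}. The jump condition says that $(P,Q,R)(-u)=(Q,P,-R)(u)$ on the imaginary axis. This rule therefore extends them to entire functions, of order at most $\frac13$. Put $D=\frac12(PQ+R)$. The functional equations in (a) follow from $R^2=\Delta$. The asymptotics of $X$ and $Y$ give $XQ\to1$ in the half-plane, and $XD/Y\to1$ on the positive real axis. This is (c).

On the imaginary axis we have $Q=XP+G(X)$ and $P=\bar XQ+G(\bar X)$. Solving these equations gives $P=\bar Q$ and
\[
(1-|X|^2)\,XQ=XG(X)+X^2G(\bar X).
\]
By \eqref{eq:bound}, the right side is within $0.6+1.6X_*<1$ of $1$. So $\re(XQ)>0$ on the axis. By the minimum principle the same holds throughout the half-plane. Thus $Q$ has no zeroes in $\re u\ge0$. Since $R$ is odd, $\Delta$ vanishes at $u=0$, which forces $Q(0)=32$ and $D(0)=512$. This completes (a).

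The relation $P=\bar Q$ on the axis implies that the zeroes of $Q$ are symmetric under conjugation. The Hadamard product then gives $|Q|\ne|P|$ off the imaginary axis. So $P+Q$, and hence $D$, can vanish only on that axis.

On the open negative imaginary axis, $|P|=|Q|$ and \eqref{eq:dom} imply \eqref{eq:rouche}, so $P+G'\ne0$. Together with $XY^2\ne1$ this gives $R\ne0$. Moreover $R^2=\Delta$ is real there, and $R=(Y/X)(1+o(1))$ has argument tending to $0$ at infinity. Hence $R>0$, and $D=\frac12(|Q|^2+R)>0$. So the zeroes of $D$ are positive imaginary. It follows that $|D(u)|\ne|D(-u)|$ off the real axis, and so the zeroes of $Q$ are real. This proves (b).

By Section~\ref{sec:rigid}, $P,Q,R$ are the traces of the $T_3$ equation. They determine $X$ by \eqref{eq:rouche} and $Y$ by \eqref{eq:invert}. This completes the proof of (III).

\subsection{Application: BPS indices}

Use the small variables $(x_1,x_2)=(x_A,1/x_B)$ and $(y_1,y_2)=(y_A,1/y_B)$. By \eqref{eq:model}, \eqref{eq:Dtau} and \eqref{eq:tau}, the product $x_1x_2\,(P,Q,D)$ is holomorphic at the origin, and has the form
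\[
\big(x_1+O(|x|^2),\ x_2+O(|x|^2),\ 1+O(|x|)\big).
\]
The same holds with $y$ in place of $x$. So $x$ and $y$ are each related to $(p,q)=(P/D,Q/D)$ by a local biholomorphism tangent to the identity. By \eqref{eq:D} we have $1/D=pq-(p+q)^3$, and this function is a unit times $x_1x_2$, and also a unit times $y_1y_2$. It follows that $\bS$ extends to the origin, with $y_i/x_i$ a convergent power series with constant term $1$.

From \eqref{eq:model} we also find $\de P\wedge\de Q/R=\de\log X\wedge\de\log Y$. The left side is invariant under duality, so $\bS$ preserves $\de\log x_1\wedge\de\log x_2$. As in \cite{KS}, it therefore has a unique formal factorization into powers of the maps
\[
\mathcal K_{a,-b}:(x_1,x_2)\mapsto(x_1h^b,\,x_2h^{-a}),\qquad h=1-(-1)^{a+b+ab}x_1^ax_2^b ,
\]
with $a,b\ge0$, where factors with smaller $b/a$ act first. Call the exponents $\Omega(a,-b)$ if $ab\ne0$, and $\frac12\Omega(a,-b)$ otherwise. In \cite{HN} these numbers are identified with the BPS indices of the $E_6$ theory by the wall-crossing formula. We take that identification from there; the formulas below concern the exponents just defined.

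Write $x_2=y_2s(x_1)/r$ and $\widehat G(X)=XG(X)=1+6X+\cdots$. Eliminating $Q$ between $Q=x_1P+G(x_1)$ and $P=y_2Q+G(y_2)$, and using the first formula of \eqref{eq:model}, we get
\begin{equation}\label{eq:gen}
x_1r+\frac{y_2^2s(x_1)^2}{r}+x_1y_2H(x_1)=\frac{x_1\widehat G(y_2)+y_2^2\widehat G(x_1)}{1-x_1y_2}.
\end{equation}
At $y_2=0$ this gives $r=1$. Hence the factors with $b=0$ combine to $x_2\mapsto x_2/s(x_1)$, that is,
\[
\prod_{a\ge1}\big(1-(-X)^a\big)^{a\Omega(a,0)}=s(X)^2=1+27X+459X^2+6561X^3+\cdots .
\]
This recovers the values $\Omega(a,0)=27,-54,240$ of \cite{HN16}.

At the next order, \eqref{eq:gen} gives $r=1-(H(x_1)-6-x_1)y_2+O(y_2^2)$. Only the factors with $b=1$ contribute to this term. Therefore
\begin{equation}\label{eq:omega}
\sum_{a\ge1}a\,\Omega(a,-1)X^a=H(X)-6-X=81X+864X^2+9072X^3+98496X^4+\cdots .
\end{equation}
The values $\Omega(1,-1)=81$ and $\Omega(2,-1)=432$ agree with those used in \cite{HN}. The next is $\Omega(3,-1)=3024$, the index whose absence stopped the successive approximations there, and then $\Omega(4,-1)=24624$.

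\appendix

\section{Computations of traces}\label{app}

\noindent\textbf{Computation of \eqref{eq:D}.}
A unipotent $3\times3$ matrix $T$ satisfies $T^2=3T-3+T^{-1}$, so $N_T=T+T^{-1}-2$. Then $\Tr\bB\bC^{-1}=\Tr\bA\bB^2=\Tr\bA\bB^{-1}$. Thus $P$, and likewise $Q$, is unchanged by cyclic permutations of $(\bA,\bB,\bC)$. We also get
\[
\Tr N_\bA\bB=Q,\qquad \Tr N_\bA N_\bB=P+Q,\qquad \Tr\bA^2\bB^2=3+3(P+Q).
\]
The $N$'s have rank at most one, so $D\tD=\Tr N_\bA N_\bB\cdot\Tr N_\bB N_\bC\cdot\Tr N_\bC N_\bA=(P+Q)^3$.

Now expand $D$. Among the words $\bC^{\pm1}\bB^{\pm1}\bA^{\pm1}$, the four with at least two inverses are unipotent. The three with one inverse each have trace $3+3(P+Q)$; for example $\bC^{-1}\bB\bA=\bA\bB^2\bA$. The words of lengths $2$, $1$ and $0$ contribute $-6(12+P+Q)$, $72$ and $-24$. Altogether
\begin{equation}\label{eq:Dtau}
D=\Tr\bC\bB\bA-3+3(P+Q),
\end{equation}
and similarly for $\tD$ with $(\bC\bB\bA)^{-1}$. This gives $D-\tD=R$. Finally, $\bC\bB\bA$ is a commutator of $\bA$ and $\bB$. When all local traces equal $3$, the commutator trace relation of \cite[\S3.1]{L} reads
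\[
\Tr\bC\bB\bA+\Tr(\bC\bB\bA)^{-1}=PQ-6(P+Q)+6 .
\]
This gives $D+\tD=PQ$.

\medskip\noindent\textbf{Computation of \eqref{eq:XY}.}
With brackets denoting Wronskians, the definitions in \cite[\S6.4]{HN} are
\begin{align*}
\cX_A&=\frac{[\psi_2,\psi_3,\psi_1]}{[\bC^{-1}\psi_3,\bA\psi_2,\psi_1]},\\
\cX_B^2&=-\frac{[\bC\psi_1,\bB^{-1}\psi_2,\psi_3][\bC\psi_1,\psi_1,\psi_3][\psi_2,\bA\psi_2,\psi_1][\bB\psi_3,\bA^{-1}\psi_1,\psi_2][\bB\psi_3,\psi_3,\psi_2]}{[\psi_2,\bB^{-1}\psi_2,\psi_3][\bC^{-1}\psi_3,\bA\psi_2,\psi_1][\bC^{-1}\psi_3,\psi_3,\psi_1][\psi_1,\psi_3,\psi_2][\psi_1,\bA^{-1}\psi_1,\psi_2]}.
\end{align*}
Normalize $[\psi_1,\psi_2,\psi_3]=1$. In the second formula, the brackets in the numerator are $-1/X$, $-\alpha_1$, $\alpha_2$, $-1/X$, $-\alpha_3$. Those in the denominator are $-\beta_1$, $1/X$, $\beta_2$, $-1$, $-\beta_3$. So $\cX_A=X$ and $\cX_B^2=\eta/(X\te)=Y^2$.

\medskip\noindent\textbf{Computation of \eqref{eq:model}.}
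On the plane $\langle\psi_i,\psi_{i+1}\rangle$ we have
\[
W_i=\begin{pmatrix}f_i&\beta_i\\ \alpha_i&g_i\end{pmatrix},\qquad W_i^{-1}=X\begin{pmatrix}-g_i&\beta_i\\ \alpha_i&-f_i\end{pmatrix}.
\]
The trace of a word in the $W_i^{\pm1}$ is a sum over closed walks on the triangle $\{1,2,3\}$. At each letter $W_i^{\pm1}$, the walk either stays put or moves along the edge $\{i,i+1\}$.

For $\bA\bB^{-1}=W_2W_3^{-1}W_1W_3^{-1}$ and for its inverse there are seven walks. Two go around the triangle, three are constant, and two traverse the edge $\{3,1\}$ twice. They give
\begin{equation}\label{eq:walks}
\begin{aligned}
P+3&=\eta+\te+g_1f_2+X^2(f_1f_3^2+g_2g_3^2)+X(1+Xf_3g_3)(1+f_1g_2),\\
Q+3&=X(\eta+\te)+X^2f_1g_2-X(g_1g_3^2+f_2f_3^2)+X^{-1}(1+Xf_3g_3)(1+X^2g_1f_2).
\end{aligned}
\end{equation}
This defines $H$ and $G$, and proves the first two formulas of \eqref{eq:model}.

Next consider $\bC\bB\bA=W_1W_2^{-1}W_3W_1^{-1}W_2W_3^{-1}$. Exactly one walk goes around the triangle twice, and it contributes $X\te^2$. Every other walk contributes $1$, $\eta$ or $\te$, times a function of $X$ meromorphic at $0$.

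To bound the poles, give $\alpha_i$ and $\beta_i$ order $-\frac12$ in $X$, so that $\eta,\te$ also have order $-\frac12$. The entries of $W_i$ have order at least $-\frac12$, with equality only off the diagonal. The entries of $W_i^{-1}$ have positive order, except for the entry $1$ outside the block. So every walk has order at least $-\frac32$. Equality holds for just one walk, which contributes $\alpha_1\alpha_2\alpha_3=\eta/X$. Therefore
\begin{equation}\label{eq:tau}
\Tr\bC\bB\bA=X\te^2+e_-\te+X^{-1}(e_+\eta+e_0),
\end{equation}
where $e_\pm(X)$ and $e_0(X)$ are holomorphic and $e_+(0)=1$.

Reversing the order of the six letters gives a cyclic rotation of the inverse word. So $\Tr(\bC\bB\bA)^{-1}$ is obtained by transposing each $W_i$, which exchanges $\eta$ and $\te$. Subtracting, and using $\eta+\te=P-H$, gives
\[
R=X(\te-\eta)(P-P_0),\qquad P_0=H-\frac{e_-}{X}+\frac{e_+}{X^2}=X^{-2}(1+O(X)).
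\]
It remains to show that $P_0=-G'$. By \eqref{eq:Delta}, the function $\Delta(P,XP+G(X))$ is divisible by $(P-P_0(X))^2$. Differentiating it in $X$ and then setting $P=P_0$ gives
\[
(P_0+G')\,\partial_Q\Delta(P_0,XP_0+G)=0 .
\]
Since $XP_0+G=2X^{-1}+O(1)$, the form of $\Delta$ in \eqref{eq:Delta} shows that the second factor is $4X^{-5}+O(X^{-4})$. So the first factor vanishes.

\medskip\noindent\textbf{Computation of \eqref{eq:explicit} and \eqref{eq:bound}.}
With $f=(m+3)/(m-1)$, the relation $X=(f-3)/f(f+1)$ gives the stated $X$, and $1+Xf^2=8/(m^2-1)$. Setting $f_i=g_i=f$ in \eqref{eq:walks} gives
\begin{align*}
H&=f^2+2X^2f^3+X(1+Xf^2)(1+f^2)-3,\\
G&=X^2f^2-2Xf^3+X^{-1}(1+Xf^2)(1+X^2f^2)-3-XH ,
\end{align*}
which reduce to the expressions in \eqref{eq:explicit}. The formula for $G'$ then follows from $\de X/\de m=8(3-m^2)/((m+1)(m+3))^2$.

Now put $v=\frac12(3-m(X))$. From \eqref{eq:explicit},
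\[
v=X\,\frac{(2-v)(3-v)}{1-v}=X(6+v+2v^2+2v^3+\cdots),\qquad X\frac{\de}{\de X}\log(XG)=v .
\]
The first equation shows that $v=6X+6X^2+78X^3+654X^4+\cdots$ has nonnegative Taylor coefficients. By the second, so does $XG$. Hence on $|X|\le X_*$ the quantity $|XG-1|$ is largest at $X=X_*$, where $m=\sqrt3$ and $G=24(1-X_*)$. Finally, $24X_*(1-X_*)=1248\sqrt3-2160<1.6$.

\medskip\noindent\textbf{The straight loops in \eqref{eq:tracesasy}.}
The triangles in the $\xi$-plane map alternately to the inside and the outside of the unit circle. Label each vertex $A$, $B$ or $C$ according to its puncture, and each edge by its two ends.

A horizontal line starting just above $\xi=0$, with period $M$, crosses the edges $AC,AB,AC,BC$ in this order. Its image goes clockwise around $1$ and then counterclockwise around $\omega$, so it represents $\bC\bA^{-1}$. Rotating by $\omega^2$ about the origin gives a line with period $\omega^2M$ representing $\bA\bB^{-1}$.

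The vertical line from $0$ to $\I\sqrt3M=(\omega-\omega^2)M$ crosses $AC,BC,AB,AC,BC,AB$. Its image goes counterclockwise around $\omega$, then $1$, then $\omega^2$. So it represents $\bB\bA\bC$, which is conjugate to $\bC\bB\bA$.

\end{document}
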